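\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\sbar}{{\overline{\sigma}}}
\newcommand{\td}{{\rm td}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\at}{{\rm at}}
\newcommand{\obs}{{\rm obs}}
\newcommand{\id}{{\rm id}}
\newcommand{\HT}{{\rm HT}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
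\DeclareMathOperator{\Sym}{Sym}

\title{Atomic tensor bundles on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Beckmann and Markman singled out the atomic sheaves on a hyperk\"ahler manifold as those whose Mukai vectors behave as on a K3 surface. Beckmann proved that the tangent bundle is not atomic in dimension $4$, nor for any known deformation type of higher dimension.

We prove that the tangent bundle of a hyperk\"ahler manifold of dimension $2n\geq 4$ is never atomic. More generally, we determine when a non-trivial irreducible representation of the holonomy group gives an atomic bundle. This happens exactly when $n=2$, $b_2=23$, and the highest weight is $(k,k)$. As a result, every manifold of K3$^{[2]}$ type carries stable atomic bundles of unbounded rank with trivial determinant.

The proof studies the Casimir class which the Rozansky--Witten theory attaches to a bundle. A Hodge--Riemann relation forces this class to be scalar for an atomic bundle of the above kind, and we decide when it is scalar.
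\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\bC$, and dimensions are complex dimensions.

By a {\it hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. In dimension $2$ these are the K3 surfaces, on which Mukai's theory of sheaves is a basic tool. To extend this theory to higher dimensions one has to restrict the class of sheaves. O'Grady \cite{ogrady} introduced modular sheaves, and Markman \cite{markman} and Beckmann \cite{beckmann} introduced {\it atomic} sheaves (Definition~\ref{def atomic}). Every non-zero sheaf on a K3 surface is atomic, and every atomic vector bundle is modular.

The bundles available on an arbitrary hyperk\"ahler manifold are those built from its tangent bundle $T_X$. They are all modular. We determine which of the indecomposable ones are atomic.

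\subsection{Atomicity of tensor bundles}
Beckmann \cite[Section~8]{beckmann} showed that $T_X$ is not atomic when $\dim X=4$, and when $\dim X>4$ and $X$ is of one of the known deformation types. The general case was left open. Our first result settles it.

\begin{thm}\label{main1}
The tangent bundle of a hyperk\"ahler manifold of dimension at least $4$ is not atomic.
\end{thm}

This is a special case of a classification. Let $\dim X=2n$. A dominant weight $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ of $\Sp(2n,\bC)$ gives a bundle $E_\lambda$ on $X$, which we call an {\it irreducible tensor bundle}. For instance,
$$E_{(1)}=T_X,\qquad E_{(k)}=\Sym^kT_X,\qquad E_{(1,1)}\oplus\OO_X={\textstyle\bigwedge}^2T_X.$$
The $E_\lambda$ are the indecomposable summands of the tensor powers of $T_X$. They are slope stable for every K\"ahler class.

\begin{thm}[{=Theorem~\ref{classification}}]\label{main2}
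Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$ and let $\lambda\neq0$. Then $E_\lambda$ is atomic if and only if
$$n=2,\qquad b_2(X)=23,\qquad \lambda=(k,k)\ \text{ for some } k\geq1.$$
\end{thm}

Fu, Wang, and Zheng \cite{FWZ} recently proved that hyperk\"ahler fourfolds with $b_2=23$ are of K3$^{[2]}$ type. With their theorem, which is not used in our proofs, Theorem~\ref{main2} characterizes the K3$^{[2]}$ type among all hyperk\"ahler manifolds of dimension greater than $2$.

\begin{example}[{=Corollary~\ref{new bundles}}]
On any manifold of K3$^{[2]}$ type, projective or not, the bundles $E_{(k,k)}$ are stable and atomic. Their ranks are $5,14,30,55,\dots$. The first one is the bundle of primitive holomorphic $2$-forms.
\end{example}

The closest classification known to us is that of Fatighenti and Onorati \cite{FO}, who studied atomicity for Schur functors of the tautological quotient bundle on the variety of lines of a cubic fourfold.

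We also find the first-order deformations of the category of coherent sheaves along which $E_\lambda$ deforms. Outside the exceptional case of Theorem~\ref{main2}, they are just the deformations of the complex structure (Corollary~\ref{deformations}).

\subsection{Casimir classes via the Rozansky--Witten theory}
Atomicity is a condition on characteristic classes, and these are not known for a general $X$. We replace it by a condition on a class in $H^2(X,\End E)$. Let $\at_E$ be the Atiyah class of a bundle $E$. Contracting $\at_E^2$ with $\sigma^{-1}$ gives the {\it Casimir class} $C_E\in H^2(X,\End E)$. Write $C_E^0$ for its trace-free part, $v_k$ for the $(k,k)$-component of the Mukai vector of $E$, and $\Delta$ for the contraction with $\sigma^{-1}$ on Hodge cohomology. The normalizations are fixed in Section~\ref{sec RW}.

\begin{thm}[{=Proposition~\ref{variance}+Theorem~\ref{HR}}]\label{main3}
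Let $X$ be a hyperk\"ahler manifold of dimension at least $4$ and let $E$ be an irreducible tensor bundle of rank $r$. Then
$$r\,\Delta^2v_4-(\Delta v_2)^2=r\tr\big((C^0_E)^2\big)\in H^4(X,\OO_X),$$
and this class vanishes if and only if $C^0_E=0$.
\end{thm}

The left-hand side is zero when $E$ is atomic. All the classes $C_{E_\lambda}$ come from one universal class, which splits like a Riemannian curvature tensor into a scalar part, a Ricci part, and a Weyl part. We show that the Ricci part never vanishes, and that the Weyl part vanishes only for fourfolds with $b_2=23$. The rest is representation theory.

The use of Rozansky--Witten classes to study Chern classes goes back to Hitchin and Sawon \cite{HS}. Nieper-Wi{\ss}kirchen \cite{nieper} identified contraction with $\sigma^{-1}$ with the Laplacian on diagrams. Jiang \cite{jiang} computed the action of this operator on $\td^{1/2}(X)$, and combined the resulting primitive decomposition with the Hodge--Riemann relations. We use his formula (Theorem~\ref{jiang}), and the same combination with coefficients in $\End E$. The Hodge theory with such coefficients is due to Verbitsky \cite{verbitsky}.

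Section~\ref{sec pre} fixes notation. The identity in Theorem~\ref{main3} is proved in Section~\ref{sec RW}, and the vanishing criterion in Section~\ref{sec HR}. Section~\ref{sec universal} treats the universal Casimir class. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{sec final}, using two lemmas from the appendix.

\section{Preliminaries}\label{sec pre}
From now on $X$ is a hyperk\"ahler manifold of dimension $2n\geq4$ with symplectic form $\sigma$. A general reference is \cite{GHJ}. Recall that $H^*(X,\OO_X)=\bC[\sbar]/(\sbar^{n+1})$.

\subsection{Metrics and tensor bundles}\label{sec tensor}
Fix a Ricci-flat K\"ahler metric on $X$. Its holonomy group is the compact group $\Sp(n)$, and $\sigma$ is parallel. We scale $\sigma$ so that at each point
\begin{equation}\label{frame}
\sigma=\sum_{k=1}^n dz_{2k-1}\wedge dz_{2k}
\end{equation}
in some unitary coframe $dz_1,\dots,dz_{2n}$.

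Put $G=\Sp(2n,\bC)$, with Lie algebra $\fs$ and standard representation $U$. Let $U_\lambda$ be the irreducible representation of highest weight $\lambda$. The symplectic frames of $T_X$ form a holomorphic principal $G$-bundle, so a representation $V$ of $G$ gives a holomorphic bundle $E_V$. We set $E_\lambda=E_{U_\lambda}$.

The Levi-Civita connection induces the Chern connection of $E_V$. By the pair symmetry of the Riemann tensor, its curvature has the form
\begin{equation}\label{curvature}
F=\sum_\alpha F_\alpha\otimes\xi_\alpha
\end{equation}
at each point, where the $\xi_\alpha$ are skew-Hermitian endomorphisms and the $F_\alpha$ are real $(1,1)$-forms lying in the holonomy algebra $\mathfrak{sp}(n)$. This connection is Hermite--Einstein. For $E_\lambda$ it has irreducible holonomy. Hence $E_\lambda$ is slope stable, and its parallel endomorphisms are scalar.

\subsection{Mukai vectors and atomic bundles}
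The {\it Mukai vector} of a bundle $E$ is
$$v(E)=\ch(E)\,\td^{1/2}(X)=\sum_k v_k,\qquad v_k\in H^k(X,\Omega_X^k).$$
The class $\td^{1/2}(X)$ has only even components, the first ones being
$$\td_0^{1/2}=1,\qquad \td_2^{1/2}=\frac{c_2}{24},\qquad \td_4^{1/2}=\frac{7c_2^2-4c_4}{5760},$$
where $c_i=c_i(X)$. The space
$$\HT^2(X)=H^2(X,\OO_X)\oplus H^1(X,T_X)\oplus H^0(X,{\textstyle\bigwedge}^2T_X)$$
acts on $H^*(X,\Omega_X^*)$ by contraction. Its outer summands are spanned by $\sbar$ and $\sigma^{-1}$. We write $\Lambda$ for the contraction with $\sigma^{-1}$. It commutes with multiplication by $\sbar$.

\begin{definition}\label{def atomic}
A bundle $E$ is {\it atomic} if the map
$$\obs_E\colon \HT^2(X)\to H^*(X,\Omega_X^*),\qquad \mu\mapsto\mu\ctr v(E),$$
has rank $1$.
\end{definition}

This is the condition studied in \cite{markman}. It is equivalent to Beckmann's definition in terms of the Looijenga--Lunts--Verbitsky algebra by \cite[Theorem~1.2]{beckmann}.

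\begin{lem}\label{eigenvector}
The bundle $E_V$, for $V\neq0$, is atomic if and only if $\Lambda v(E_V)=c\cdot v(E_V)$ for some $c\in H^2(X,\OO_X)$.
\end{lem}
\begin{proof}
A class $\mu\in H^1(X,T_X)$ acts as a derivation. It kills the Chern classes of $X$, because they stay of Hodge type under all deformations of $X$. Since $v(E_V)$ is a polynomial in these classes, $\mu\ctr v(E_V)=0$. So the image of $\obs_{E_V}$ is spanned by $\sbar\, v(E_V)$ and $\Lambda v(E_V)$. The first of these is non-zero since the rank is non-zero.
\end{proof}

\subsection{The second Chern class and the root of the Todd class}
\begin{lem}\label{c2}
We have $\Lambda c_2\neq0$, and $c_2$ is not a multiple of $\sigma\sbar$.
\end{lem}
\begin{proof}
By linear algebra, $c_2\,\sigma^{n-1}$ is a constant multiple of $(\Lambda c_2)\,\sigma^n$. For type reasons, $\int c_2(\sigma\sbar)^{n-1}$ is a positive multiple of $\int c_2(\sigma+\sbar)^{2n-2}$. Up to scale, $\sigma+\sbar$ is the K\"ahler form of our metric for another complex structure, and $c_2=-p_1/2$ is the same for both structures. So the last integral is a positive multiple of the squared $L^2$-norm of the curvature, which is non-zero. Thus $\Lambda c_2\neq0$.

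Choose $\mu\in H^1(X,T_X)$ such that $\omega=\mu\ctr\sigma$ is a K\"ahler class. Then $\mu\ctr(\sigma\sbar)=\omega\sbar$, which is non-zero by the hard Lefschetz theorem since $n\geq2$. As $\mu\ctr c_2=0$ and $c_2\ne0$, the second assertion follows.
\end{proof}

\begin{thm}[{Jiang \cite[Corollary~1.5]{jiang}}]\label{jiang}
There is a class $c\in H^2(X,\OO_X)$ such that $\Lambda\,\td^{1/2}_{2k}=c\cdot\td^{1/2}_{2k-2}$ for all $k\geq1$. In particular,
$$\Lambda^2\td_4^{1/2}=\big(\Lambda\,\td_2^{1/2}\big)^2.$$
\end{thm}

\subsection{Some linear algebra on $(0,2)$-forms}\label{sec linear}
We work at a point, in a coframe as in \eqref{frame}. The antilinear map on $(0,1)$-forms given by
$$d\bar z_{2k-1}\mapsto d\bar z_{2k},\qquad d\bar z_{2k}\mapsto-d\bar z_{2k-1}$$
commutes with $\Sp(n)$. Its second exterior power is an antilinear involution $\tau$ on $(0,2)$-forms, which defines a parallel real structure on the bundle of such forms. It fixes each $\vartheta_k=d\bar z_{2k-1}\wedge d\bar z_{2k}$, and hence $\sbar=\sum_k\vartheta_k$. We normalize $|\vartheta_k|=1$, and call a $(0,2)$-form {\it primitive} if it is orthogonal to $\sbar$.

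For $(1,1)$-forms $F,F'$, put
$$B(F,F')=\sum_{k=1}^n\big(\iota_{2k-1}F\wedge\iota_{2k}F'-\iota_{2k}F\wedge\iota_{2k-1}F'\big),$$
where $\iota_j$ is the interior product with $\partial/\partial z_j$. This is a symmetric $\Sp(n)$-equivariant bilinear map with values in $(0,2)$-forms.

\begin{lem}\label{linear}
\begin{enumerate}
\item If $F,F'\in\mathfrak{sp}(n)$, then $B(F,F')$ is fixed by $\tau$.
\item If $\eta$ is primitive and fixed by $\tau$, then
$$\eta^2\wedge\sbar^{n-2}=-\frac{|\eta|^2}{n(n-1)}\,\sbar^n.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) By polarization we may take $F'=F$. After conjugation into a maximal torus,
$$F=\sqrt{-1}\sum_kt_k\,(dz_{2k-1}\wedge d\bar z_{2k-1}-dz_{2k}\wedge d\bar z_{2k})$$
with $t_k$ real. Then $B(F,F)=2\sum_kt_k^2\vartheta_k$.

(2) Both sides are invariant quadratic forms on the real points of the irreducible representation $U_{(1,1)}$. By Schur's lemma it is enough to compare them on one non-zero vector. For $\eta=\vartheta_1-\vartheta_2$, both equal $-2(n-2)!\,\vartheta_1\cdots\vartheta_n$.
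\end{proof}

\section{The Rozansky--Witten theory}\label{sec RW}
We recall the form of the theory that we need, and compute the first terms of a Mukai vector in terms of the Casimir class.

\subsection{The Lie algebra of a hyperk\"ahler manifold}
\begin{thm}[Kapranov \cite{kapranov}, Roberts--Willerton \cite{RW}]\label{lie}
The Atiyah class of $T_X$ makes $\fg=T_X[-1]$ a Lie algebra object in the symmetric monoidal category $D^b(X)$. The form $\sigma$ gives a non-degenerate invariant symmetric pairing $g\colon\fg\otimes\fg\to\OO_X[-2]$. The Atiyah class of any object $E$ is a module structure $\rho\colon\fg\otimes E\to E$.
\end{thm}

We write morphisms in abstract index notation, as for an ordinary Lie algebra with an orthonormal basis. A repeated index stands for an insertion of the inverse pairing $\OO_X\to\fg\otimes\fg[2]$. Permutations of indices stand for the symmetry of the category, which accounts for all Koszul signs. Even shifts cause no signs and are suppressed. A fully contracted expression is an element of $H^{\rm even}(X,\OO_X)$. Traces over $\fg$ are the negatives of traces over $T_X$, so
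$$N:=g_{aa}=-2n.$$

The bracket and the pairing give a totally antisymmetric tensor $f_{abc}$, and the module axiom reads $[\rho_a,\rho_b]=f_{abc}\rho_c$. Put
$$A_{ab}=f_{acd}f_{bcd},\qquad \theta=A_{aa}\in H^2(X,\OO_X).$$
Then $-A$ is the Killing form of $\fg$. Its invariance, a consequence of the Jacobi identity, says that $A$ can be moved from one index of $f$ to another:
\begin{equation}\label{slide}
A_{ae}f_{ebc}=A_{be}f_{aec}=A_{ce}f_{abe}.
\end{equation}

\begin{definition}
The {\it Casimir class} of a bundle $E$ of rank $r>0$ is
$$C_E=\rho_a\rho_a\in\Ext^2(E,E)=H^2(X,\End E).$$
Its trace-free part is $C_E^0=C_E-\frac1r\tr(C_E)\,\id_E$.
\end{definition}

The Casimir class of the module $\fg=T_X[-1]$ is $\ad_a\ad_a=-A$. Therefore $C^0_{T_X}=0$ if and only if $A=c\cdot g$ for some $c\in H^2(X,\OO_X)$.

\subsection{Characteristic classes as polynomials}
Since $\Sym^k(\fg^\vee)=\Omega_X^k[k]$, classes in $H^*(X,\Omega_X^k)$ may be written as homogeneous polynomials of degree $k$ in a variable $x$ of $\fg$. We only use classes of even bidegree, for which the product of polynomials is the cup product. By Atiyah's description of Chern classes, $\frac1{k!}\tr\rho(x)^k=\varepsilon^k\ch_k(E)$ for even $k$, with a universal constant $\varepsilon\neq0$. We divide the bracket and all actions by $\varepsilon$. This does not affect Theorem~\ref{lie}, and gives
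\begin{equation}\label{dictionary}
\ch_k(E)=\frac1{k!}\tr\rho(x)^k,\qquad c_2=-\ch_2(T_X)=-\frac12A_{ab}x_ax_b.
\end{equation}

Let $\Delta=\partial_a\partial_a$ be the Laplacian on polynomials. It is contraction with the inverse pairing, so it is a fixed non-zero multiple of $\Lambda$ (cf.\ \cite{nieper}, \cite[Section~3]{jiang}). Thus $\Lambda$ may be replaced by $\Delta$ in the statements of Section~\ref{sec pre}. For arbitrary tensors $S$, the Leibniz rule gives
\begin{equation}\label{wick}
\begin{aligned}
\Delta(S_{ab}x_ax_b)&=2S_{aa},\\
\Delta^2(S_{abcd}x_ax_bx_cx_d)&=8(S_{aabb}+S_{abab}+S_{abba}).
\end{aligned}
\end{equation}
In particular $\theta=-\Delta c_2$. By Lemma~\ref{c2}, $\theta$ is a non-zero multiple of $\sbar$, so
\begin{equation}\label{theta}
\theta^j\neq0\qquad\text{for }j\leq n.
\end{equation}

\subsection{The Laplacian of a Mukai vector}
For a bundle $E$ of rank $r>0$, set
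$$\delta(E)=r\,\Delta^2v_4-(\Delta v_2)^2\in H^4(X,\OO_X).$$
The next proposition is a low-degree case of Duflo's formula for the Casimir element. We verify it directly.

\begin{prop}\label{variance}
For every bundle $E$ of rank $r>0$,
$$\Delta v_2=\tr\Big(C_E-\frac{\theta}{24}\Big),\qquad \Delta^2v_4=\tr\Big(\Big(C_E-\frac{\theta}{24}\Big)^2\Big).$$
Consequently $\delta(E)=r\tr\big((C^0_E)^2\big)$.
\end{prop}
\begin{proof}
Write $C=C_E$. By \eqref{dictionary}, $\td_2^{1/2}=-\frac1{48}A_{ab}x_ax_b$. So $\Delta\td_2^{1/2}=-\theta/24$ and $\Delta\ch_2(E)=\tr C$, which gives the first formula.

For the second we have
$$v_4=\ch_4(E)+\ch_2(E)\,\td_2^{1/2}+r\,\td_4^{1/2}.$$
Put $M=A_{ab}\tr(\rho_a\rho_b)$. The module axiom gives
$$M=\tr\big([\rho_a,\rho_b][\rho_a,\rho_b]\big)=2\tr(\rho_a\rho_b\rho_a\rho_b)-2\tr (C^2).$$
Hence \eqref{wick} yields
\begin{align*}
\Delta^2\ch_4(E)&=\frac8{24}\big(2\tr (C^2)+\tr(\rho_a\rho_b\rho_a\rho_b)\big)=\tr (C^2)+\frac M6,\\
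\Delta^2\big(\ch_2(E)\,\td_2^{1/2}\big)&=-\frac8{96}\big(\theta\tr C+2M\big)=-\frac{\theta}{12}\tr C-\frac M6.
\end{align*}
By Theorem~\ref{jiang}, $\Delta^2\td_4^{1/2}=(\theta/24)^2$. The terms in $M$ cancel in the sum, and the second formula follows.

Finally, write $C-\theta/24=C_E^0+c\cdot\id_E$ with $c\in H^2(X,\OO_X)$. Then $\Delta v_2=rc$ and $\Delta^2v_4=\tr\big((C_E^0)^2\big)+rc^2$.
\end{proof}

\section{A Hodge--Riemann relation for Casimir classes}\label{sec HR}
The quadratic form $C\mapsto\tr (C^2)$ on $H^2(X,\End E)$ is complex bilinear, so it can have isotropic vectors. We show that $C_E^0$ lies, up to a constant factor, in a real subspace on which this form is definite.

\begin{thm}\label{HR}
Let $E$ be an irreducible tensor bundle. Then $\tr\big((C_E^0)^2\big)=0$ if and only if $C_E^0=0$.
\end{thm}
\begin{proof}
The involution $\tau$ of Section~\ref{sec linear} and the Hermitian adjoint define a parallel real structure on $(0,2)$-forms with values in $\End E$. We call the fixed forms {\it real}.

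{\it Step 1: a real representative.} Up to a constant, $\at_E$ is represented by the curvature \eqref{curvature}. So a non-zero constant multiple of $C_E$ is represented by
$$\gamma=\sum_{\alpha,\beta}B(F_\alpha,F_\beta)\otimes\xi_\alpha\xi_\beta
=\frac12\sum_{\alpha,\beta}B(F_\alpha,F_\beta)\otimes(\xi_\alpha\xi_\beta+\xi_\beta\xi_\alpha).$$
The endomorphisms $\xi_\alpha\xi_\beta+\xi_\beta\xi_\alpha$ are Hermitian. By Lemma~\ref{linear}(1), $\gamma$ is real, and so is its trace-free part $\gamma^0$.

{\it Step 2: the harmonic representative.} Let $\square$ be the $\bar\partial$-Laplacian on $(0,*)$-forms with values in $\End E$. The holonomy lies in ${\rm SU}(2n)$, so the $(0,*)$-forms make up the spinor bundle, and $2\square$ is the square of the twisted Dirac operator. The scalar curvature is zero. The Lichnerowicz formula \cite[Theorem~II.8.17]{LM} therefore reads
\begin{equation}\label{lich}
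2\square=\nabla^*\nabla+\sum_\alpha {\rm cl}(F_\alpha)\otimes\ad(\xi_\alpha).
\end{equation}
Here the Clifford multiplication ${\rm cl}(F_\alpha)$ is a real multiple of the natural action of $F_\alpha\in\mathfrak{sp}(n)$ on forms. It commutes with $\tau$, kills $\sbar$, and preserves primitive forms. The operator $\ad(\xi_\alpha)$ commutes with the Hermitian adjoint and with taking trace-free parts.

It follows that $\square$, and hence the harmonic projection, commutes with the real structure, with taking trace-free parts, and with the orthogonal projection to $\sbar\otimes\End E$. So the harmonic part of $\gamma^0$ has the form
$$\sbar\otimes h+\eta,$$
where $\eta$ is primitive and both terms are harmonic, real, and trace-free. By \eqref{lich}, $\nabla^*\nabla h=0$, so $h$ is parallel. It is then scalar and trace-free, hence zero.

{\it Step 3: definiteness.} At a point write $\eta=\sum_i\eta_i\otimes h_i$, where the $h_i$ form a basis of Hermitian endomorphisms with $\tr(h_ih_j)=\delta_{ij}$. Each $\eta_i$ is primitive and fixed by $\tau$, and $\tr(\eta\wedge\eta)=\sum_i\eta_i^2$. By Lemma~\ref{linear}(2),
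$$\int\tr(\eta\wedge\eta)\,\sbar^{n-2}\sigma^n=-\frac1{n(n-1)}\int|\eta|^2(\sigma\sbar)^n.$$
If $\tr\big((C_E^0)^2\big)=0$, then $\tr(\eta\wedge\eta)$ is $\bar\partial$-exact and the left-hand side vanishes. Since $(\sigma\sbar)^n$ is a volume form, $\eta=0$, that is, $C_E^0=0$. The converse is trivial.
\end{proof}

\begin{cor}\label{criterion}
Let $E=E_V$ with $V\neq0$.
\begin{enumerate}
\item If $E$ is atomic, then $\delta(E)=0$. The converse holds if $n=2$.
\item If $V$ is irreducible, then $\delta(E)=0$ if and only if $C_E^0=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $E$ is atomic, Lemma~\ref{eigenvector} gives $\Delta v_2=rc$ and $\Delta v_4=cv_2$ for some $c\in H^2(X,\OO_X)$. Then $\Delta^2v_4=rc^2$, so $\delta(E)=0$.

Suppose that $n=2$ and $\delta(E)=0$. As $E$ is self-dual, $v(E)=r+v_2+v_4$. Put $c=\frac1r\Delta v_2$. The class $\Delta v_4-cv_2$ lies in $H^4(X,\Omega_X^2)=\bC\,\sigma\sbar^2$, on which $\Delta$ is injective, and its image under $\Delta$ is $\delta(E)/r=0$. So $\Delta v_4=cv_2$. Also $cv_4=0$ for dimension reasons. Thus $\Delta v(E)=c\cdot v(E)$, and $E$ is atomic by Lemma~\ref{eigenvector}.

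(2) Combine Proposition~\ref{variance} and Theorem~\ref{HR}.
\end{proof}

\section{A decomposition of the universal Casimir class}\label{sec universal}
The Atiyah class of the symplectic frame bundle is a morphism $\phi\colon\fg\to E_{\fs}$, and it induces the action of $\fg$ on every $E_V$. We call
$$\kappa=\phi_a\otimes\phi_a\in H^2(X,E_{\Sym^2\fs})$$
the {\it universal Casimir class}. If $m_V\colon\Sym^2\fs\to\End V$ is the equivariant map given by composition of endomorphisms, then $C_{E_V}=m_V(\kappa)$. Since $\fs=\Sym^2U$ and $n\geq2$, we have the standard decomposition
\begin{equation}\label{decomposition}
\Sym^2\fs=U_{(4)}\oplus U_{(2,2)}\oplus U_{(1,1)}\oplus\bC.
\end{equation}
Write $\kappa=\kappa_{(4)}+\kappa_{(2,2)}+\kappa_{(1,1)}+\kappa_0$ accordingly.

\begin{lem}\label{components}
Let $V$ be irreducible. Then $C^0_{E_V}=0$ if and only if, for each $\nu\in\{(4),(2,2),(1,1)\}$, either $\kappa_\nu=0$ or $m_V(U_\nu)=0$.
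\end{lem}
\begin{proof}
By Schur's lemma, $m_V$ sends the trivial summand to scalars. It sends the other summands to trace-free endomorphisms. These summands are irreducible and pairwise non-isomorphic. So the sum of those not killed by $m_V$ maps isomorphically onto a direct summand of $\End V$, and the induced map on $H^2$ of the associated bundles is injective.
\end{proof}

\begin{thm}\label{nonvanishing}
\begin{enumerate}
\item $\kappa_{(4)}=0$.
\item $\kappa_{(1,1)}\neq0$.
\item If $n\geq3$, then $\kappa_{(2,2)}\neq0$.
\end{enumerate}
\end{thm}
\begin{proof}
Through $\sigma$, the bundle $E_\fs$ consists of the symmetric bilinear forms on $T_X$, that is, of the antisymmetric bilinear forms on $\fg$. Under this identification $\phi$ becomes $f$, and $\kappa$ becomes the tensor
$$R_{abcd}=f_{abe}f_{cde}.$$

(1) The projection to $U_{(4)}=\Sym^4U$ is total symmetrization on $T_X$, hence total antisymmetrization on $\fg$. It kills $R$ by the Jacobi identity.

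(2) The trace-free part of $\End U$ is $U_{(2)}\oplus U_{(1,1)}$, so $m_U$ kills $U_{(4)}$ and $U_{(2,2)}$. If $\kappa_{(1,1)}=0$, then $C^0_{T_X}=0$, so $A=c\cdot g$ with $c\in H^2(X,\OO_X)$. By \eqref{dictionary}, $c_2$ is then a multiple of $\sigma\sbar$. This contradicts Lemma~\ref{c2}.

(3) For a symmetric bilinear form $P$ on $\fg$, consider the Kulkarni--Nomizu product
$$(P\circledast g)_{abcd}=P_{ac}g_{bd}+P_{bd}g_{ac}-P_{ad}g_{bc}-P_{bc}g_{ad}.$$
The map $P\mapsto P\circledast g$ is induced by a $G$-equivariant map from $\bigwedge^2U=U_{(1,1)}\oplus\bC$ to $\Sym^2\fs$. We have
$$(P\circledast g)_{abcb}=(N-2)P_{ac}+P_{bb}\,g_{ac}.$$
As $N-2$ and $2N-2$ are non-zero, the map is injective. Its image is thus the sum of the last two terms of \eqref{decomposition}.

Suppose that $\kappa_{(2,2)}=0$. Together with (1), this gives a class $P$ such that
\begin{equation}\label{flat}
f_{abe}f_{cde}=P_{ac}g_{bd}+P_{bd}g_{ac}-P_{ad}g_{bc}-P_{bc}g_{ad}.
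\end{equation}
We contract this equation in three ways. We view $A$ and $P$ as endomorphisms of $\fg$, and all traces in the rest of the proof are over $\fg$.

First, contracting $b$ with $d$ gives $A=(N-2)P+(\tr P)\,\id$. Its trace is $\theta=(2N-2)\tr P$, so
\begin{equation}\label{ricci}
A=(N-2)P+\frac{\theta}{2N-2}\,\id.
\end{equation}
In particular $P$ commutes with $A$, and \eqref{slide} holds with $P$ in place of $A$.

Second, contract \eqref{flat} with $f_{cdh}$. By \eqref{slide} for $P$, the four terms on the right are equal, and we get $f_{abe}A_{eh}=4f_{abe}P_{eh}$. A further contraction with $f_{abk}$ gives
\begin{equation}\label{AP}
A^2=4AP.
\end{equation}
Multiply \eqref{ricci} by $4A$ and use \eqref{AP}. The result is $(6-N)A^2=\frac{2\theta}{N-1}A$. Since $N=-2n$, this says
$$A^2=u\,\theta A,\qquad\text{where } u=-\frac1{(n+3)(2n+1)}.$$
Hence
\begin{equation}\label{traces}
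\tr (A^2)=u\,\theta^2,\qquad \tr (A^3)=u^2\theta^3.
\end{equation}

Third, contract \eqref{flat} with $A_{ac}A_{bd}$. By \eqref{slide}, the left-hand side becomes $f_{abe}f_{abh}(A^2)_{he}=\tr (A^3)$. By \eqref{AP}, the right-hand side becomes
$$2\theta\tr(AP)-2\tr(A^2P)=\frac12\big(\theta\tr (A^2)-\tr (A^3)\big).$$
So $3\tr (A^3)=\theta\tr (A^2)$, and \eqref{traces} turns this into
$$u(3u-1)\,\theta^3=0.$$
As $u<0$, we get $\theta^3=0$. For $n\geq3$ this contradicts \eqref{theta}.
\end{proof}

\section{Classification of atomic tensor bundles and applications}\label{sec final}
\subsection{Fourfolds}
In dimension $4$ we have $\theta^3=0$, and the component $\kappa_{(2,2)}$ can indeed vanish. It is detected by the bundle $E_{(1,1)}$.

\begin{prop}\label{fourfold}
Suppose that $n=2$. Then $E_{(1,1)}$ is atomic if and only if $b_2(X)=23$.
\end{prop}
\begin{proof}
We identify classes of top degree with their integrals, and put $e=c_4$. From $\chi(\OO_X)=(3c_2^2-c_4)/720=3$ we get
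$$c_2^2=720+\frac e3,\qquad \td_4^{1/2}=\frac78-\frac e{3456}.$$
Let $\pm y,\pm z$ be the Chern roots of $T_X$, so that $c_2=-y^2-z^2$ and $c_4=y^2z^2$. Then
$$\ch(E_{(1,1)})=1+4\cosh y\cosh z=5-2c_2+\Big(\frac{c_2^2}6+\frac{2c_4}3\Big).$$
The Mukai vector of $E_{(1,1)}$ therefore has components
$$v_2=-43\,\td_2^{1/2},\qquad v_4=\frac{c_2^2}{12}+\frac{2c_4}3+5\,\td_4^{1/2}.$$
By Theorem~\ref{jiang}, $\delta(E_{(1,1)})=\Delta^2\big(5v_4-43^2\,\td_4^{1/2}\big)$. We compute
\begin{align*}
5v_4-43^2\,\td_4^{1/2}&=300+\frac{125e}{36}-1824\Big(\frac78-\frac e{3456}\Big)\\
&=4(e-324).
\end{align*}
The map $\Delta^2\colon H^4(X,\Omega_X^4)\to H^4(X,\OO_X)$ is an isomorphism. So by Corollary~\ref{criterion}(1), $E_{(1,1)}$ is atomic exactly when $e=324$.

Salamon's relation $b_4=46+10b_2-b_3$ \cite{salamon} gives $e=48+12b_2-3b_3$. Guan \cite{guan} proved that $b_2\leq23$, and that $b_3=0$ when $b_2=23$. Hence $e=324$ if and only if $b_2=23$.
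\end{proof}

\subsection{The classification}
\begin{thm}\label{classification}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$ and let $\lambda\neq0$. The following are equivalent.
\begin{enumerate}
\item $E_\lambda$ is atomic.
\item $C^0_{E_\lambda}=0$.
\item $n=2$, $b_2(X)=23$, and $\lambda=(k,k)$ for some $k\geq1$.
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary~\ref{criterion}, (1) implies (2), and the two are equivalent when $n=2$. So it suffices to prove that (2) and (3) are equivalent. Put $V=U_\lambda$.

Let $n\geq3$. If (2) held, Lemma~\ref{components} and Theorem~\ref{nonvanishing} would show that $m_V$ kills both $U_{(1,1)}$ and $U_{(2,2)}$. This is impossible by Lemma~\ref{app1}. So (2) and (3) both fail.

Let $n=2$. By Lemma~\ref{app2}, $m_V$ kills $U_{(1,1)}$ exactly when $\lambda=(k,k)$. In that case it does not kill $U_{(2,2)}$, by Lemma~\ref{app1}. Lemma~\ref{components} and Theorem~\ref{nonvanishing}(1),(2) now show that
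$$C^0_{E_\lambda}=0\iff \lambda=(k,k)\text{ for some $k\geq1$, and }\kappa_{(2,2)}=0.$$
Taking $\lambda=(1,1)$, we see that $\kappa_{(2,2)}=0$ if and only if $E_{(1,1)}$ is atomic. By Proposition~\ref{fourfold}, this means $b_2(X)=23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $\lambda=(1,0,\dots,0)$ in Theorem~\ref{classification}.
\end{proof}

\subsection{The exceptional bundles}
\begin{cor}\label{new bundles}
Let $X$ be of K3$^{[2]}$ type and let $k\geq1$. Then $E_{(k,k)}$ is a slope stable atomic bundle with trivial determinant, and
$$v(E_{(k,k)})=r_k\big(1+a_k\,\td_2^{1/2}+a_k^2\,\td_4^{1/2}\big),$$
where
$$r_k=\frac{(k+1)(k+2)(2k+3)}6,\qquad a_k=1-\frac{12}5k(k+3).$$
\end{cor}
\begin{proof}
Here $b_2(X)=23$, so only the formula needs proof. Under $\Sp(4,\bC)={\rm Spin}(5,\bC)$, the representation $U_{(k,k)}$ consists of the harmonic polynomials of degree $k$ on $\bC^5$. Its dimension is $r_k$ and its Casimir eigenvalue is proportional to $k(k+3)$. So its trace form, and with it $\ch_2(E_{(k,k)})$, is proportional to $r_kk(k+3)$. Comparison with $\ch_2(E_{(1,1)})=-2c_2$ gives
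$$\ch_2(E_{(k,k)})=-\frac{r_kk(k+3)}{10}\,c_2.$$
This determines $v_2$. Then $v_4$ is determined by $\delta(E_{(k,k)})=0$ and Theorem~\ref{jiang}.
\end{proof}

\begin{remark}
A direct sum can be atomic although one of its summands is not, so irreducibility cannot be dropped from Theorem~\ref{HR}. On a manifold of K3$^{[2]}$ type we have $c_2^2=828$, $\ch_4(T_X)=15$, and $\td_4^{1/2}=25/32$. The bundle $T_X\oplus\OO_X^{\oplus21}$ thus has Mukai vector
$$25+\td_2^{1/2}+\frac1{25}\,\td_4^{1/2}.$$
It is atomic by Corollary~\ref{criterion}(1).
\end{remark}

\subsection{Non-commutative deformations}
Toda \cite{toda} attached to each $\mu\in\HT^2(X)$ a first-order deformation of the category of coherent sheaves on $X$. The obstruction to deforming a bundle $E$ along it is
$$\chi_E(\mu)=\mu\ctr\exp(\at_E)\in\Ext^2(E,E).$$
Following \cite{beckmann}, $E$ is {\it $1$-obstructed} if $\chi_E$ has rank $1$.

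\begin{cor}\label{deformations}
Let $X$ be a hyperk\"ahler manifold of dimension at least $4$ and let $\lambda\neq0$. If the conditions of Theorem~\ref{classification} hold, then $E_\lambda$ is $1$-obstructed. Otherwise
$$\ker\chi_{E_\lambda}=H^1(X,T_X).$$
\end{cor}
\begin{proof}
Put $E=E_\lambda$. The form $\sigma$ extends to every first-order deformation of $X$, and therefore so does $E$. Hence $\chi_E$ vanishes on $H^1(X,T_X)$. It sends $\sbar$ to $\sbar\cdot\id_E\neq0$, and $\sigma^{-1}$ to a non-zero constant times $C_E$. These two classes are linearly dependent if and only if $C_E^0=0$.
\end{proof}

\appendix
\section{Two lemmas on representations of symplectic groups}
We keep the notation of Section~\ref{sec universal}, with $n\geq2$. Write $U$ as an orthogonal sum of symplectic planes with bases $p_i,q_i$ for $1\leq i\leq n$. Let $G_i\cong{\rm SL}(2,\bC)$ be the subgroup of $G$ acting on the $i$-th plane only. Up to scale, its Casimir element is
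$$Z_i=p_i^2\cdot q_i^2-p_iq_i\cdot p_iq_i\in\Sym^2(\Sym^2U)=\Sym^2\fs.$$
It acts on the irreducible representation of $G_i$ of highest weight $j$ by a fixed non-zero constant times $j(j+2)$. Multiplication $\Sym^2(\Sym^2U)\to\Sym^4U$ kills $Z_i$, so $Z_i$ has no component in $U_{(4)}$.

\begin{lem}\label{app1}
If $V$ is irreducible and $m_V$ kills both $U_{(1,1)}$ and $U_{(2,2)}$, then $V$ is trivial.
\end{lem}
\begin{proof}
The element $Z_1$ acts on $V$ through its component in the trivial summand of \eqref{decomposition}, hence by a scalar. So all irreducible $G_1$-summands of $V$ have the same highest weight, and $-1\in G_1$ acts on $V$ by a scalar. This element is not central in $G$ since $n\geq2$. Every proper closed normal subgroup of $G$ is central, so $G\to{\rm PGL}(V)$ is trivial. Thus $V$ has dimension $1$ and is trivial.
\end{proof}

\begin{lem}\label{app2}
Let $n=2$ and $V=U_\lambda$. Then $m_V$ kills $U_{(1,1)}$ if and only if $\lambda_1=\lambda_2$.
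\end{lem}
\begin{proof}
We have $G={\rm Spin}(5,\bC)$ and $G_1\times G_2={\rm Spin}(4,\bC)$. Moreover $U_{(1,1)}=\bC^5$, and $U_{(2,2)}$ is the trace-free part of $\Sym^2\bC^5$. The invariants of $G_1\times G_2$ in these two spaces are spanned by $w=p_1\wedge q_1-p_2\wedge q_2$ and by the trace-free part of $w^2$, respectively.

The element of $G$ exchanging the two planes sends $w$ to $-w$. So it fixes the invariants in $U_{(2,2)}\oplus\bC$. It changes the sign of the non-zero invariant $Z_1-Z_2$, which must therefore lie in the summand $U_{(1,1)}$ of \eqref{decomposition}. Hence $m_V$ kills $U_{(1,1)}$ if and only if $Z_1$ and $Z_2$ agree on $V$.

A highest weight vector of $V$ is a highest weight vector for $G_i$, of weight $\lambda_i$. So if $Z_1$ and $Z_2$ agree, then $\lambda_1=\lambda_2$. Conversely, the branching rule for harmonic polynomials gives
$$U_{(k,k)}\big|_{G_1\times G_2}=\bigoplus_{j=0}^k\Sym^j\bC^2\boxtimes\Sym^j\bC^2,$$
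and $Z_1$ and $Z_2$ agree on each summand.
\end{proof}

\end{document}
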